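\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pexp}{\mathcal{P}_{\rm exp}}
\newcommand{\X}{\mathcal{X}}

\title[The Widom--Rowlinson jump process]{A short construction of the Markov process for the continuum Widom--Rowlinson jump model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinitely many particles of two types jump in $\mathbb{R}^d$, and each jump is hindered by the particles of the other type located near its target. Kozitsky and R\"ockner proved that, for sub-Poissonian initial states, the martingale problem for this system is well-posed, and that its solution is a Markov process with c\`adl\`ag paths in the set of simple configurations. We give a short self-contained proof of their theorem. Uniqueness is obtained from one concavity inequality and from Cauchy's inequality for the generating functional. For existence, all proposed jumps are sampled in advance, and the limit is taken in the compact space of decisions to accept or reject them. No evolution of correlation functions, moment problem, perturbation theory of semigroups or tightness criterion for paths is needed.
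\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An infinite system of jumping particles makes infinitely many jumps in every time interval. In the continuum, moreover, any number of particles may gather in a bounded region. Thus even the existence of the corresponding Markov process requires an argument. We consider this question for the jump version of the Widom--Rowlinson model \cite{WiR}, a two-component gas which is known to have a phase transition \cite{Ruelle}.

A pure state of the system is a pair $\gamma=(\gamma_0,\gamma_1)$ of locally finite counting measures on $X=\mathbb{R}^d$, one for each type. The Kolmogorov operator is
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{i=0,1}\sum_{x\in\gamma_i}\int_X a_i(x-y)\exp\Big(-\sum_{z\in\gamma_{1-i}}\phi_i(z-y)\Big)\big[F(\gamma\setminus x\cup_i y)-F(\gamma)\big]\,dy ,
\end{equation}
where $a_i,\phi_i\geq0$, and $\gamma\setminus x\cup_i y$ is obtained by moving a particle of type $i$ from $x$ to $y$. The laws $\mu_t$ of a process generated by $L$ satisfy the Fokker--Planck equation
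\begin{equation}\label{FPE}
\mu_{t_2}(F)=\mu_{t_1}(F)+\int_{t_1}^{t_2}\mu_u(LF)\,du ,\qquad t_1\le t_2 .
\end{equation}

Kozitsky and R\"ockner \cite[Theorem 3.5]{KR1} proved that the martingale problem for $L$, restricted to the class $\Pexp$ of sub-Poissonian states, is well-posed. Their proof starts from the work of Bara\'nska and Kozitsky \cite{BK}, where the equation for the correlation functions is solved in a scale of Banach spaces and the solution is shown to come from probability measures. Combinatorial estimates, partly taken from \cite{KR}, then show that every solution of \eqref{FPE} stays in $\Pexp$. Auxiliary processes are built by perturbing semigroups in spaces of measures, their tightness is derived from Chentsov-type bounds, and multiple points are excluded with the help of stopping times. The same general scheme is followed for other models in \cite{KR,KR2}. We know of no other proof of the theorem.

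The proof given here uses none of the results of these papers. It has four steps.
\begin{itemize}
\item[(a)] Every solution stays in $\Pexp$. Indeed, the product $\prod_{x\in\gamma}(1+\theta_t(x))$, with a suitable $\theta_t$, is a Lyapunov function, and it has concave truncations that already lie in the domain of $L$.
\item[(b)] By (a), the generating functional of $\mu_t$ is entire and satisfies a closed equation of first order. Cauchy's inequality shows that this equation has at most one such solution.
\item[(c)] Each particle proposes jumps as if it were free. A first moment computation shows that \emph{every} choice of the accepted proposals gives a c\`adl\`ag path of simple configurations, along which $F$ and $LF$ depend continuously on the choice.
\item[(d)] The set of choices is compact. Hence the systems in which only $n$ particles move have a limit point, and by (c) it solves the martingale problem.
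\end{itemize}

Section 2 introduces the states and the test functions. Section 3 contains the theorem, followed by comments on the origin of the ideas used. Steps (a) and (b) are made in Sections 4 and 5, steps (c) and (d) in Section 6. The theorem is deduced in Section 7.

\section*{Notations}

\subsection*{Sets and spaces}
From now on $x,y,z$ are points of $E=X\times\{0,1\}$. A point $x$ has a location $\bar x\in X$ and a type $i(x)$. For $\xi\in X$, we write $x-\xi=(\bar x-\xi,i(x))$. The measure $dx$ is Lebesgue's measure on each of the two copies of $X$. A pair $(\gamma_0,\gamma_1)$ is regarded as one counting measure $\gamma$ on $E$. The set $\Gamma^2$ of all such locally finite measures carries the $\sigma$-field generated by the numbers of particles in Borel sets. We write $\gamma\setminus x=\gamma-\delta_x$ and $\gamma\cup y=\gamma+\delta_y$. Sums and products over $x\in\gamma$ respect multiplicities. A configuration is \emph{simple} if no two of its particles, of whatever types, have the same location.

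\subsection*{Functions and measures}
The integral of $f$ with respect to a measure $\nu$ is denoted by $\nu(f)$. We set $\|\theta\|=\int_E|\theta(x)|\,dx$ and let $\mathcal{L}$ be the seminormed space of Borel functions $\theta:E\to\mathbb{C}$ with $\|\theta\|<\infty$. The nonnegative continuous functions on $E$ with compact support form the set $C^+_{\rm cs}$.

\section{Preliminaries}

\subsection{Sub-Poissonian measures}
Set
\[
H(\theta_1,\dots,\theta_n|\gamma)=\sum_{x_1\in\gamma}\ \sum_{x_2\in\gamma\setminus x_1}\cdots\sum_{x_n\in\gamma\setminus\{x_1,\dots,x_{n-1}\}}\theta_1(x_1)\cdots\theta_n(x_n),\qquad
F^\theta(\gamma)=\prod_{x\in\gamma}(1+\theta(x)).
\]
The product makes sense if $\theta\geq0$, when it may be infinite, or if $\gamma(|\theta|)<\infty$. Both $|F^\theta(\gamma)|$ and $\gamma(|\theta|)$ are at most $F^{|\theta|}(\gamma)$. By opening the brackets one gets, for $\gamma(|\theta|+|h|)<\infty$,
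\begin{equation}\label{der}
\partial_\zeta F^{\theta+\zeta h}(\gamma)\big|_{\zeta=0}=\sum_{x\in\gamma}h(x)F^\theta(\gamma\setminus x),
\end{equation}
and, for nonnegative functions,
\begin{equation}\label{brackets}
\sum_{x\in\gamma}h(x)F^\theta(\gamma\setminus x)\le F^{\theta+h}(\gamma),\qquad H(\theta_1,\dots,\theta_n|\gamma)\le F^{\theta_1+\dots+\theta_n}(\gamma).
\end{equation}
The following is \cite[Definition 2.1]{KR1} in our notation.

\begin{definition}\label{Pdf}
A probability measure $\mu$ on $\Gamma^2$ belongs to $\Pexp$ if there is $\varkappa>0$ such that
\begin{equation}\label{mom}
\mu\big(H(\theta_1,\dots,\theta_n|\cdot)\big)\le\varkappa^n\|\theta_1\|\cdots\|\theta_n\|,\qquad n\in\mathbb{N},
\end{equation}
whenever the list $\theta_1,\dots,\theta_n$ consists of copies of two functions from $C^+_{\rm cs}$, supported in $X\times\{0\}$ and $X\times\{1\}$, respectively.
\end{definition}

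\begin{lemma}\label{Plm}
A probability measure $\mu$ is in $\Pexp$ if and only if, for some $C\geq1$ and $\kappa>0$,
\begin{equation}\label{exp}
\mu(F^\theta)\le Ce^{\kappa\|\theta\|}
\end{equation}
for all $\theta\in C^+_{\rm cs}$. In this case, \eqref{exp} holds for all Borel $\theta:E\to[0,\infty]$, the bound \eqref{mom} holds with $\varkappa=Ce^\kappa$ for all integrable $\theta_j\geq0$, and $\mu$-almost all configurations are simple.
\end{lemma}

\begin{proof}
For $\mu\in\Pexp$, expand the product over each of the two types and apply \eqref{mom}. This gives \eqref{exp} with $C=1$ and $\kappa=\varkappa$.

Now assume \eqref{exp} on $C^+_{\rm cs}$. By monotone convergence it extends to lower semicontinuous $\theta\geq0$. Each Borel $\theta\geq0$ has lower semicontinuous majorants with integrals arbitrarily close to $\|\theta\|$ (the Vitali--Carath\'eodory theorem), so \eqref{exp} holds for it too. If all $\|\theta_j\|\le1$, then by \eqref{brackets} the left-hand side of \eqref{mom} is at most $Ce^{\kappa n}\le(Ce^\kappa)^n$. Homogeneity yields \eqref{mom} in general.

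Finally, split a unit cube into $N^d$ equal cubes $Q$, and apply \eqref{mom} with $\theta_1=\theta_2=\mathbf{1}_{Q\times\{0,1\}}$. The probability that two particles share a location in the unit cube is then at most $4\varkappa^2N^{-d}$ for every $N$, and hence is zero.
\end{proof}

\subsection{Tempered configurations}
Set
\[
\psi(x)=\frac1{1+|\bar x|^{d+1}},\qquad \Psi(\gamma)=\gamma(\psi),\qquad \Gamma^2_*=\{\gamma\in\Gamma^2:\Psi(\gamma)<\infty\}.
\]
Let $C_\psi$ be the Banach space of continuous $v:E\to\mathbb{R}$ with finite norm $\sup|v|/\psi$, and let $C_\psi^+=\{f\in C_\psi:\inf f/\psi>0\}$. As in \cite{KR1}, the topology of $\Gamma^2_*$ is generated by the maps $\gamma\mapsto\gamma(v)$, $v\in C_\psi$. This is the weak topology for the finite measures $\psi\gamma$, so it is separable and metrizable. Hence the same maps generate the Borel $\sigma$-field, which is thus the trace of the $\sigma$-field of $\Gamma^2$. The subspace of simple configurations is denoted by $\breve\Gamma^2_*$. For $\mu\in\Pexp$, Lemma \ref{Plm} gives $\mu(\Psi)<\infty$ and $\mu(\breve\Gamma^2_*)=1$.

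\subsection{Families of test functions}
The domain $\mathcal{D}(L)$ used in \cite{KR1} is the linear span of two families. The first one is
\[
\widetilde{\mathcal{F}}=\{1\}\cup\{\gamma\mapsto e^{-\gamma(f)}:f\in C^+_\psi\}.
\]
In \cite{KR1}, $f$ is written as $\tau_{i(\cdot)}\psi-\log(1+\theta)$ with $0\le\theta\in C_\psi$. Every $f\in C_\psi^+$ has this form, with $\tau_0=\tau_1=\sup f/\psi$. The family $\widetilde{\mathcal{F}}$ is closed under multiplication, and it generates the Borel $\sigma$-field since $C_\psi=C_\psi^+-C_\psi^+$. By the monotone class theorem, it separates probability measures on $\Gamma^2_*$.

The second family, $\widehat{\mathcal{F}}$, consists of the functions $H(v_1e^f,\dots,v_ne^f|\gamma)\,e^{-\gamma(f)}$. Here $f=\tau_{i(\cdot)}\psi$ with $\tau_0,\tau_1>0$, and each $v_j\in C_\psi$ is positive on one copy of $X$ and zero on the other. Since $C_\psi$ is closed under multiplication, inclusion--exclusion turns such an $H$ into a polynomial in variables $\gamma(v)$, $v\in C_\psi$. Therefore, $\mathcal{D}(L)$ is contained in the linear span $\mathcal{D}$ of the constants and of the functions
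\begin{equation}\label{D}
F(\gamma)=\gamma(v_1)\cdots\gamma(v_k)\,e^{-\gamma(f)},\qquad k\geq0,\quad v_j\in C_\psi,\quad f\in C_\psi^+ .
\end{equation}
All members of $\mathcal{D}$ are bounded and continuous on $\Gamma^2_*$.

\section{The Statement}

\subsection{The Kolmogorov operator}
We assume that $a_i:X\to[0,\infty)$ and $\phi_i:X\to[0,\infty]$ are Borel functions such that
\begin{equation}\label{ass}
c_a:=2^d\max_{i=0,1}\int_X(1+|\xi|^{d+1})a_i(\xi)\,d\xi<\infty,\qquad
\varphi:=\max_{i=0,1}\int_X\big(1-e^{-\phi_i(\xi)}\big)\,d\xi<\infty,
\end{equation}
and put $\alpha=\max_i\int_Xa_i(\xi)\,d\xi$. These are the assumptions of \cite{KR1}, except that $a_i$ need not be bounded.

Let $a(x,y)=a_{i(x)}(\bar x-\bar y)$ if $i(x)=i(y)$, and $a(x,y)=0$ otherwise. Let $b_y(z)=1-\exp(-\phi_{i(y)}(\bar z-\bar y))$ if $i(z)\ne i(y)$, and $b_y(z)=0$ otherwise. Then $0\le b_y\le1$, $\|b_y\|\le\varphi$, and \eqref{L} reads
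\begin{equation}\label{L1}
\begin{gathered}
(LF)(\gamma)=\sum_{x\in\gamma}\int_Ec(x,y;\gamma)\big[F(\gamma\setminus x\cup y)-F(\gamma)\big]\,dy,\\
c(x,y;\gamma)=a(x,y)\prod_{z\in\gamma\setminus x}(1-b_y(z))\le a(x,y).
\end{gathered}
\end{equation}
We also need the positive operator
\[
(Aw)(x)=\int_Ea(x,y)w(y)\,dy=\int_Xa_{i(x)}(\xi)\,w(x-\xi)\,d\xi .
\]
Fubini's theorem and the inequality $\psi(x-\xi)\le2^d(1+|\xi|^{d+1})\psi(x)$ give
\begin{equation}\label{A}
\|Aw\|\le\alpha\|w\|,\qquad A\psi\le c_a\psi .
\end{equation}
In particular, $A$ is a bounded operator on $C_\psi$.

\begin{lemma}\label{Dlm}
For each $F\in\mathcal{D}$, there is a constant $C_F$ such that
\begin{equation}\label{grad}
|F(\gamma\setminus x\cup y)-F(\gamma)|\le C_F\,\frac{\psi(x)+\psi(y)}{1+\Psi(\gamma)},\qquad\gamma\in\Gamma^2_*,\quad x\in\gamma,\quad y\in E.
\end{equation}
Consequently, $|LF|\le C_F(\alpha+c_a)$.
\end{lemma}

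\begin{proof}
Take $F$ as in \eqref{D}, with $f\geq\delta\psi$, $\delta>0$. The same formula defines $F$ on the positive measures $\nu_r=\gamma+r(\delta_y-\delta_x)$, $0\le r\le1$, and
\[
|\partial_rF(\nu_r)|\le{\rm const}\,(\psi(x)+\psi(y))\,(1+\nu_r(\psi))^ke^{-\delta\nu_r(\psi)} .
\]
Since $|\nu_r(\psi)-\Psi(\gamma)|\le1$, this yields \eqref{grad}. The bound for $LF$ follows by \eqref{L1} and \eqref{A}.
\end{proof}

\subsection{Formulating the result}
For $s\geq0$, let $\mathfrak{D}_s(\Gamma^2_*)$ be the set of c\`adl\`ag maps $[s,\infty)\to\Gamma^2_*$, with coordinate process $\X_t$. Put
\[
\mathfrak{F}_t=\sigma(\X_t),\qquad\mathfrak{F}_{s,t}=\bigcap_{t'>t}\sigma(\X_u:s\le u\le t'),\qquad\mathfrak{F}_{t,\infty}=\sigma(\X_u:u\geq t).
\]
By a \emph{path measure} we mean a probability measure on $(\mathfrak{D}_s(\Gamma^2_*),\mathfrak{F}_{s,\infty})$.

The subset $\mathfrak{D}_s(\breve\Gamma^2_*)$ consists of the paths whose values and left limits are all simple. It is measurable. Indeed, a path belongs to it exactly when, for each $R\in\mathbb{N}$, the distances between the locations of distinct particles of $\X_t$ in $\{|\bar x|<R\}$ are bounded away from zero uniformly in rational $t\in[s,s+R]$.

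\begin{definition}\label{Mdf}
A family of path measures $\{P_{s,\mu}:s\geq0,\ \mu\in\Pexp\}$ solves the restricted initial value martingale problem for $(L,\mathcal{D}(L),\Pexp)$ if, under each $P_{s,\mu}$:
\begin{itemize}
\item[(a)] $\X_s$ has law $\mu$;
\item[(b)] the law of $\X_t$ is in $\Pexp$ for all $t>s$;
\item[(c)] for all $F\in\mathcal{D}(L)$, $t_2\geq t_1\geq s$ and bounded $\mathfrak{F}_{s,t_1}$-measurable ${\sf G}$, the following function has mean zero:
\begin{equation}\label{H}
{\sf H}=\Big[F(\X_{t_2})-F(\X_{t_1})-\int_{t_1}^{t_2}(LF)(\X_u)\,du\Big]{\sf G}.
\end{equation}
\end{itemize}
The problem is well-posed if, for each $s$ and $\mu$, exactly one path measure has these three properties.
\end{definition}

\begin{theorem}[Kozitsky and R\"ockner]\label{1tm}
Assume \eqref{ass}. Then:
\begin{itemize}
\item[(i)] the problem of Definition \ref{Mdf} is well-posed;
\item[(ii)] $P_{s,\mu}(\mathfrak{D}_s(\breve\Gamma^2_*))=1$ for all $s\geq0$ and $\mu\in\Pexp$;
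\item[(iii)] each $P_{s,\mu}$ is Markov: for $t>s$ and $\mathbb{B}\in\mathfrak{F}_{t,\infty}$, one has $P_{s,\mu}(\mathbb{B}|\mathfrak{F}_{s,t})=P_{s,\mu}(\mathbb{B}|\mathfrak{F}_t)$ almost surely.
\end{itemize}
\end{theorem}

We will prove uniqueness in a class which is a priori wider.

\begin{definition}\label{Adf}
A path measure is admissible if its initial law is in $\Pexp$ and it satisfies {\rm(c)} for all $F\in\widetilde{\mathcal{F}}$.
\end{definition}

Taking ${\sf G}=1$, we see that the one-dimensional marginals $\mu_t$ of an admissible measure satisfy \eqref{FPE} for all $F$ in the linear span of $\widetilde{\mathcal{F}}$.

\subsection{Comments}
The plan of proving uniqueness by first confining all solutions to $\Pexp$ is that of \cite{KR,KR1}. The growth factor $e^{\alpha t}$ in Lemma \ref{Elm} was found in \cite{BK} for the solution constructed there. For one-component jump dynamics, the equation for the generating functional was derived and solved locally in time by Finkelshtein, Kondratiev and Oliveira \cite{FKO}, who used Ovsyannikov's method. Lemma \ref{U1lm} is the uniqueness part of that method. The passage from one-dimensional marginals to path measures and to the Markov property is the argument of Stroock and Varadhan, see \cite[Theorem 4.4.2]{EK}.

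Driving a particle system by Poisson clocks goes back to Harris \cite{Harris}; see \cite{GK,Penrose} for continuum systems. Lemma \ref{Ylm} is an elementary case of the compactness theorem for Young measures, or stable convergence, see \cite{JM}.

To our knowledge, two devices are new in this context. One is the truncation \eqref{chi}, which replaces the combinatorial estimates of \cite[Sect.~5]{KR1}. The other is the use of compactness in the space of decisions, which replaces the construction of \cite{BK} and that of \cite[Sects.~6--8]{KR1}.

The interaction enters the proof only through the bounds $0\le b_y\le1$ and $\|b_y\|\le\varphi$. Thus hard cores and infinite range are allowed. With $E=X$, the same proof applies to the one-component model of \cite{KR}.

\section{The Evolution of Sub-Poissonian States}

In this section, $P$ is an admissible path measure with marginals $\mu_t$. Since $L$ does not depend on time, we take $s=0$. We fix $C$ and $\kappa$ such that $\mu_0$ satisfies \eqref{exp}.

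\subsection{The a priori bound}

\begin{lemma}\label{Elm}
For all $T\geq0$ and all Borel $\theta\geq0$,
\begin{equation}\label{apriori}
\mu_T(F^\theta)\le C\exp\big(\kappa e^{\alpha T}\|\theta\|\big).
\end{equation}
In particular, $\mu_T\in\Pexp$.
\end{lemma}

\begin{proof}
By Lemma \ref{Plm}, it suffices to treat $\theta\in C^+_{\rm cs}$. Adding an arbitrarily small multiple of $\psi$, we may assume instead that $\theta\in C_\psi^+$. For $0\le t\le T$, put
\[
\theta_t=e^{(T-t)A}\theta\geq\theta,\qquad f_t=\log(1+\theta_t),\qquad V_t(\gamma)=F^{\theta_t}(\gamma)=e^{\gamma(f_t)} .
\]
The curve $t\mapsto f_t$ is continuously differentiable in $C_\psi$, and $f_t\geq\delta\psi$ with some $\delta>0$ independent of $t$. Denoting the time derivative by a dot, we have
\begin{equation}\label{Vdot}
\dot V_t(\gamma)=-\sum_{x\in\gamma}(A\theta_t)(x)\,V_t(\gamma\setminus x).
\end{equation}

The function $V_t$ is unbounded, but $1/V_t\in\widetilde{\mathcal{F}}$. For $N\geq2$ and $\rho\geq1$, set
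\begin{equation}\label{chi}
\chi_N(\rho)=\sum_{k=0}^{N-1}(1-1/\rho)^k=\rho\,\big[1-(1-1/\rho)^N\big].
\end{equation}
This is an increasing function of $\rho$, and $\chi_N(\rho)\uparrow\rho$ as $N\to\infty$. It is concave, since $\chi_N''(\rho)=-N(N-1)\rho^{-3}(1-1/\rho)^{N-2}$. The function $\Phi_t=\chi_N(V_t)$ is a polynomial in $e^{-\gamma(f_t)}$, so it may be used in \eqref{FPE}. Its derivative $\dot\Phi_t(\gamma)$ is a linear combination of the functions $\gamma(\dot f_t)e^{-k\gamma(f_t)}$, $k\geq1$. Hence it is bounded and jointly continuous on $[0,T]\times\Gamma^2_*$.

Since $V_t(\gamma\setminus x\cup y)-V_t(\gamma)=(\theta_t(y)-\theta_t(x))V_t(\gamma\setminus x)$, concavity and monotonicity give
\[
\Phi_t(\gamma\setminus x\cup y)-\Phi_t(\gamma)\le\chi_N'(V_t(\gamma))\,\theta_t(y)\,V_t(\gamma\setminus x).
\]
The right-hand side is nonnegative and $0\le c\le a$. Therefore, by \eqref{L1} and \eqref{Vdot},
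\[
L\Phi_t\le-\chi_N'(V_t)\dot V_t=-\dot\Phi_t .
\]
For $0\le t<t'\le T$, we now get from \eqref{FPE}
\[
\mu_{t'}(\Phi_{t'})-\mu_t(\Phi_t)=\int_t^{t'}\big[\mu_{t'}(\dot\Phi_u)+\mu_u(L\Phi_t)\big]\,du\le\int_t^{t'}P\big(\dot\Phi_u(\X_{t'})-\dot\Phi_t(\X_u)\big)\,du .
\]
Sum this over the intervals of a partition of $[0,T]$ and let the mesh tend to zero. The last integrand is bounded, and it tends to zero for each $u$ because the paths are right-continuous. Thus
\[
\mu_T(\chi_N(F^\theta))=\mu_T(\Phi_T)\le\mu_0(\Phi_0)\le\mu_0(V_0)\le C\exp\big(\kappa\|e^{TA}\theta\|\big).
\]
It remains to use \eqref{A} and to let $N\to\infty$.
\end{proof}

\subsection{The evolution of generating functionals}
Call a map $B:\mathcal{L}\to\mathbb{C}$ \emph{entire} if it is bounded on balls and $\zeta\mapsto B(\theta+\zeta h)$ is an entire function for all $\theta,h\in\mathcal{L}$. Write $B'(\theta;h)$ for the derivative of this function at $\zeta=0$. By Cauchy's inequality,
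\begin{equation}\label{Cauchy}
|B'(\theta;h)|\le\|h\|\,\sup\{|B(\eta)|:\|\eta\|\le\|\theta\|+1\}.
\end{equation}
In particular, entire maps are Lipschitz on balls.

By Lemma \ref{Elm}, the \emph{generating functional} $B_t(\theta)=\mu_t(F^\theta)$ is defined on $\mathcal{L}$ and bounded on balls. For $|\zeta|\le R$, the function $F^{\theta+\zeta h}$ has the integrable majorant $F^{|\theta|+R|h|}$. Hence $B_t$ is entire and can be differentiated under the integral sign. For $\theta\in\mathcal{L}$ and $y\in E$, put
\[
\theta^y=(1+\theta)(1-b_y)-1,\qquad h^y(x)=a(x,y)\,(\theta(y)-\theta(x)).
\]
Then
\begin{equation}\label{norms}
\|\theta^y\|\le\|\theta\|+\varphi,\qquad\int_E\|h^y\|\,dy\le2\alpha\|\theta\| .
\end{equation}

\begin{lemma}\label{Blm}
For all $\theta\in\mathcal{L}$ and $t\geq0$,
\begin{equation}\label{B}
B_t(\theta)=B_0(\theta)+\int_0^t\int_EB_u'(\theta^y;h^y)\,dy\,du .
\end{equation}
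\end{lemma}

\begin{proof}
By \eqref{L1},
\begin{equation}\label{LF}
(LF^\theta)(\gamma)=\sum_{x\in\gamma}\int_Ec(x,y;\gamma)\,(\theta(y)-\theta(x))\,F^\theta(\gamma\setminus x)\,dy .
\end{equation}
If $|\theta|\le w\in\mathcal{L}$, the integrand is dominated by $a(x,y)(w(x)+w(y))F^w(\gamma\setminus x)$. By \eqref{brackets},
\[
\sum_{x\in\gamma}\int_Ea(x,y)\,(w(x)+w(y))\,F^w(\gamma\setminus x)\,dy\le F^{w+\alpha w+Aw}(\gamma).
\]
By \eqref{apriori}, the $\mu_u$-integral of the right-hand side is at most $C\exp(\kappa e^{\alpha t}(1+2\alpha)\|w\|)$ for $u\le t$. This domination has two consequences.

First, we may apply Fubini's theorem to \eqref{LF}. The integrand there equals $h^y(x)F^{\theta^y}(\gamma\setminus x)$, so \eqref{der} gives
\[
\mu_u(LF^\theta)=\int_EB_u'(\theta^y;h^y)\,dy .
\]
Second, taking $w=|\theta|+R|h|$, we see that the map
\[
Z(\theta)=\mu_t(F^\theta)-\mu_0(F^\theta)-\int_0^t\mu_u(LF^\theta)\,du
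\]
is entire. We have to show that $Z=0$.

Let $v\in C_\psi$ and $\theta=-\psi/2+\zeta v$. For small real $\zeta$, we have $-\log(1+\theta)\in C_\psi^+$. Then $F^\theta\in\widetilde{\mathcal{F}}$, and $Z(\theta)=0$ by \eqref{FPE}. The identity theorem extends this to all $\zeta$, so $Z$ vanishes on $C_\psi$. Applied to $\zeta\mapsto Z(v_1+\zeta v_2)$, the same theorem shows that $Z$ vanishes on the complex span of $C_\psi$. This span is dense in $\mathcal{L}$, and $Z$ is continuous.
\end{proof}

\section{Uniqueness}

\subsection{One-dimensional marginals}

\begin{lemma}\label{U1lm}
Two admissible measures on $\mathfrak{D}_s(\Gamma^2_*)$ with the same initial law have the same one-dimensional marginals.
\end{lemma}

\begin{proof}
Take $s=0$, fix $T>0$, and put $K=\kappa e^{\alpha T}$, $\ell=\varphi+1$. Let $\Delta_t$ be the difference of the two generating functionals at time $t$. Suppose that $\Delta_{t_0}=0$ for some $t_0\in[0,T)$, as is the case for $t_0=0$. We claim that, for all $n\geq0$, $r>0$ and $t\in[t_0,T]$,
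\begin{equation}\label{iter}
\sup_{\|\theta\|\le r}|\Delta_t(\theta)|\le2Ce^{K(r+n\ell)}\,\frac{[2\alpha(r+n\ell)(t-t_0)]^n}{n!}=:M_n(r,t).
\end{equation}
For $n=0$, this follows from \eqref{apriori}. If it holds for $n$, then \eqref{B}, \eqref{Cauchy} and \eqref{norms} give, for $\|\theta\|\le r$,
\[
|\Delta_t(\theta)|\le\int_{t_0}^t\int_E|\Delta_u'(\theta^y;h^y)|\,dy\,du\le2\alpha r\int_{t_0}^tM_n(r+\ell,u)\,du\le M_{n+1}(r,t).
\]
This proves \eqref{iter}. Since $(r+n\ell)^n/n!\le\ell^ne^{n+r/\ell}$, we have
\[
M_n(r,t)\le2Ce^{Kr+r/\ell}\,\big[2\alpha\ell e^{K\ell+1}(t-t_0)\big]^n .
\]
Hence $\Delta_t=0$ as long as $2\alpha\ell e^{K\ell+1}(t-t_0)<1$. The length of this interval does not depend on $t_0$, so finitely many steps cover $[0,T]$. Finally, $e^{-\gamma(f)}=F^\theta(\gamma)$ with $\theta=e^{-f}-1$, and $\widetilde{\mathcal{F}}$ separates measures.
\end{proof}

\subsection{Path measures}\label{shiftSS}
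Let $P$ be admissible on $\mathfrak{D}_s(\Gamma^2_*)$, let $t\geq s$, and let ${\sf G}\geq0$ be bounded and $\mathfrak{F}_{s,t}$-measurable, with $P({\sf G})>0$. Denote by $P^{t,{\sf G}}$ the law of $(\X_u)_{u\geq t}$ under the measure ${\sf G}P/P({\sf G})$.

This law is admissible on $\mathfrak{D}_t(\Gamma^2_*)$. Its initial law is dominated by a multiple of $\mu_t$, and so lies in $\Pexp$ by Lemmas \ref{Elm} and \ref{Plm}. Property (c) is inherited from $P$, because the product of ${\sf G}$ and an $\mathfrak{F}_{t,t_1}$-measurable function is $\mathfrak{F}_{s,t_1}$-measurable.

\begin{lemma}\label{U2lm}
Two admissible measures $P$ and $\widetilde P$ on $\mathfrak{D}_s(\Gamma^2_*)$ with the same initial law are equal.
\end{lemma}

\begin{proof}
We show by induction that their $m$-dimensional marginals agree. For $m=1$, this is Lemma \ref{U1lm}. Assume it for $m$. Take $s\le t_1<\dots<t_{m+1}$, and let ${\sf G}$ be the indicator of an event determined by $\X_{t_1},\dots,\X_{t_m}$. Then $P({\sf G})=\widetilde P({\sf G})$. If this number is positive, then $P^{t_m,{\sf G}}$ and $\widetilde P^{t_m,{\sf G}}$ have the same initial law. By Lemma \ref{U1lm}, they have the same marginal at time $t_{m+1}$. This is the assertion for $m+1$.
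\end{proof}

\section{Existence: Approximating Processes}

Again we take $s=0$. We fix $\mu\in\Pexp$ and let $\varkappa$ be as in Lemma \ref{Plm}.

\subsection{Proposals and decisions}
On a probability space $(\Omega,\mathbb{P})$, take a random configuration $\gamma$ with law $\mu$, and enumerate its particles $x_1,x_2,\dots$ in a measurable way. Given $\gamma$, attach to the particles independent Poisson point processes on $(0,\infty)\times X\times[0,1]$. The $p$-th of them has intensity $dt\,a_{i(x_p)}(\xi)\,d\xi\,dU$. List its points $(t_{pk},\xi_{pk},U_{pk})$, $k\geq1$, in the order of time. We say that particle $p$ \emph{proposes} the displacement $-\xi_{pk}$ at time $t_{pk}$. Each particle makes finitely many proposals in finite time. Indices to which no particle or proposal corresponds are ignored.

A \emph{decision} is a point $\epsilon=(\epsilon_{pk})$ of the compact metrizable space $\mathbb{K}=\{0,1\}^{\mathbb{N}\times\mathbb{N}}$. It defines the motion
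\[
x_p^\epsilon(t)=x_p-\sum_{k:\,t_{pk}\le t}\epsilon_{pk}\xi_{pk},\qquad\X_t^\epsilon=\sum_p\delta_{x_p^\epsilon(t)} .
\]
Let $S_p^T=\{x_p^\epsilon(t):\epsilon\in\mathbb{K},\ t\le T\}$ be the finite set of points that particle $p$ can reach by time $T$.

\begin{lemma}\label{Slm}
Almost surely, for every $T>0$,
\begin{equation}\label{sums}
\sum_p\sum_{z\in S_p^T}\psi(z)<\infty,\qquad\sum_p\sum_{z\in S_p^T}b_y(z)<\infty\quad\text{for almost all }y\in E,
\end{equation}
and for $p\ne q$ no point of $S_p^T$ has the same location as a point of $S_q^T$.
\end{lemma}

\begin{proof}
It is enough to consider $T\in\mathbb{N}$. The points of $S_p^T$ have the form $x_p-\xi_{pk_1}-\dots-\xi_{pk_m}$, with $m\geq0$ and $t_{pk_1}<\dots<t_{pk_m}\le T$. Let $w\geq0$ be integrable. The $m$-th factorial moment measure of a Poisson process is the $m$-th power of its intensity. So, given $\gamma$, the sum of $w(x_p-\xi_{pk_1}-\dots-\xi_{pk_m})$ over all such $m$-tuples has mean $T^m(A^mw)(x_p)/m!$. Summing over $m$ and $p$, and using \eqref{mom} with $n=1$, we obtain
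\[
\mathbb{E}\sum_p\sum_{z\in S_p^T}w(z)\le\mathbb{E}\,\gamma(e^{TA}w)\le\varkappa e^{\alpha T}\|w\| .
\]
The choices $w=\psi$ and $w=b_y$, together with Fubini's theorem, yield \eqref{sums}.

Next, let $p\ne q$ and let $I,J\subset\mathbb{N}$ be finite. Consider the difference of $\bar x_p-\sum_{k\in I}\xi_{pk}$ and $\bar x_q-\sum_{k\in J}\xi_{qk}$. For $I=J=\varnothing$, it is almost surely nonzero because $\gamma$ is simple. Otherwise its law, given $\gamma$, has a density, and the conclusion is the same. There are only countably many choices of $p,q,I,J$.
\end{proof}

We remove the exceptional null set from $\Omega$. The next statement is then deterministic.

\begin{lemma}\label{Clm}
For every $\omega\in\Omega$, all the paths $\X^\epsilon$, $\epsilon\in\mathbb{K}$, lie in $\mathfrak{D}_0(\breve\Gamma^2_*)$. For $F\in\mathcal{D}$ and $t\geq0$, both $F(\X_t^\epsilon)$ and $(LF)(\X_t^\epsilon)$ are continuous in $\epsilon$.
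\end{lemma}

\begin{proof}
Each $x_p^\epsilon(t)$ is a right-continuous step function of $t$ and a locally constant function of $\epsilon$. For $v\in C_\psi$, the series $\X_t^\epsilon(v)=\sum_pv(x_p^\epsilon(t))$ converges uniformly in $(t,\epsilon)\in[0,T]\times\mathbb{K}$, by \eqref{sums}. Hence $\X_t^\epsilon\in\Gamma^2_*$ is continuous in $\epsilon$ and c\`adl\`ag in $t$, with left limits $\sum_p\delta_{x_p^\epsilon(t-)}$. Both $x_p^\epsilon(t)$ and $x_p^\epsilon(t-)$ lie in $S_p^T$. So all values and left limits are simple, by Lemma \ref{Slm}.

It remains to treat
\begin{equation}\label{Lp}
(LF)(\X_t^\epsilon)=\sum_p\int_Ea(x_p^\epsilon(t),y)\prod_{q\ne p}\big(1-b_y(x_q^\epsilon(t))\big)\,\big[F(\X_t^\epsilon\setminus x_p^\epsilon(t)\cup y)-F(\X_t^\epsilon)\big]\,dy .
\end{equation}
For almost all $y$, the product converges uniformly in $\epsilon$, by \eqref{sums}. For such $y$, the integrand is thus continuous in $\epsilon$. By \eqref{grad}, it has the majorant $C_F\sum_{z\in S_p^T}a(z,y)(\psi(z)+\psi(y))$, which does not depend on $\epsilon$. Integrating this over $y$ and summing over $p$, we get at most $C_F(\alpha+c_a)\sum_p\sum_{z\in S_p^T}\psi(z)<\infty$. The assertion follows by dominated convergence.
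\end{proof}

\subsection{Constructing path measures}

\begin{lemma}\label{Ylm}
Let $\epsilon^n:\Omega\to\mathbb{K}$, $n\in\mathbb{N}$, be measurable. There are a probability measure $\mathbb{Q}$ on $\Omega\times\mathbb{K}$ with first marginal $\mathbb{P}$, and a subsequence along which
\[
\mathbb{E}\,g(\omega,\epsilon^n(\omega))\to\mathbb{Q}(g)
\]
for every bounded measurable $g:\Omega\times\mathbb{K}\to\mathbb{R}$ that is continuous in $\epsilon$.
\end{lemma}

\begin{proof}
The sets $W\subset\mathbb{K}$ that depend on finitely many coordinates form a countable algebra. Along a diagonal subsequence, each $\mathbf{1}_W(\epsilon^n)$ converges weakly in $L^2(\mathbb{P})$ to some $\pi(\cdot,W)$. For almost all $\omega$, the set function $\pi(\omega,\cdot)$ is a finitely additive probability on this algebra. It extends to a Borel measure, since the sets $W$ are compact and open. Put $\mathbb{Q}(d\omega,d\epsilon)=\mathbb{P}(d\omega)\pi(\omega,d\epsilon)$.

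The stated convergence then holds whenever $g$ depends on $\omega$ and on finitely many coordinates of $\epsilon$. For general $g$, define $g_m$ by setting to zero all arguments $\epsilon_{pk}$ with $p+k>m$. Uniform continuity on $\mathbb{K}$ and bounded convergence give $\mathbb{E}\sup_\epsilon|g-g_m|\to0$ as $m\to\infty$, which completes the proof.
\end{proof}

\begin{lemma}\label{Xlm}
There is a path measure $P$, carried by $\mathfrak{D}_0(\breve\Gamma^2_*)$, which has initial law $\mu$ and satisfies {\rm(c)} of Definition \ref{Mdf} for all $F\in\mathcal{D}$.
\end{lemma}

\begin{proof}
We define a random decision $\epsilon^n$ under which only the first $n$ particles move. Put $\epsilon^n_{pk}=0$ for $p>n$, and examine the proposals of the particles $p\le n$ in chronological order. If particle $p$ is at $x$ just before $t_{pk}$, and $y=x-\xi_{pk}$, put
\[
\epsilon^n_{pk}=1\quad\text{if and only if}\quad U_{pk}\le\prod_{q\ne p}\big(1-b_y(x_q^{\epsilon^n}(t_{pk}-))\big).
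\]
Let $\mathbb{Q}$ be given by Lemma \ref{Ylm}, and let $P$ be the law of $\X^\epsilon$ under $\mathbb{Q}$. Since $\X_0^\epsilon=\gamma$, the initial law of $P$ is $\mu$. By Lemma \ref{Clm}, $P$ is carried by $\mathfrak{D}_0(\breve\Gamma^2_*)$.

To check (c), take ${\sf H}$ as in \eqref{H}, with $F\in\mathcal{D}$ and
\[
{\sf G}=F_1(\X_{s_1})\cdots F_m(\X_{s_m}),\qquad F_j\in\widetilde{\mathcal{F}},\quad s_j\le t_1 .
\]
Given $\gamma$, the positions $(x_p^{\epsilon^n}(t))_{p\le n}$ form a Markov jump process with total rate at most $n\alpha$. Its generator, applied to $F$, is the part $p\le n$ of the sum \eqref{Lp}. By Dynkin's formula for bounded rates, $F(\X_t^{\epsilon^n})$ minus the time integral of this part is a martingale. The particles $p>n$ stay at $x_p$, so by \eqref{grad} the rest of the sum is at most $C_F(\alpha+c_a)\sum_{p>n}\psi(x_p)$ in absolute value. As $0\le{\sf G}\le1$ and $\mu(\Psi)<\infty$, we obtain
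\[
\big|\mathbb{E}\,{\sf H}(\X^{\epsilon^n})\big|\le(t_2-t_1)\,C_F(\alpha+c_a)\,\mathbb{E}\sum_{p>n}\psi(x_p)\to0,\qquad n\to\infty .
\]
By Lemmas \ref{Dlm} and \ref{Clm}, the measurable function $g(\omega,\epsilon)={\sf H}(\X^\epsilon)$ is bounded and continuous in $\epsilon$. Hence $P({\sf H})=\mathbb{Q}(g)=0$.

The monotone class theorem extends this equality to all bounded ${\sf G}$ measurable with respect to $\sigma(\X_u:u\le t_1)$. If ${\sf G}$ is only $\mathfrak{F}_{0,t_1}$-measurable, apply the result with $t\in(t_1,t_2)$ in place of $t_1$, and let $t\downarrow t_1$. This is allowed since $F(\X_t)$ is right-continuous and $F$, $LF$ are bounded.
\end{proof}

\section{Completing the Proof}

\subsection{Proving items (i) and (ii)}
Let $P_{s,\mu}$ be the measure of Lemma \ref{Xlm}, shifted in time by $s$. It satisfies (a) and (c), because $\mathcal{D}(L)\subset\mathcal{D}$. It is therefore admissible, and (b) follows from Lemma \ref{Elm}. Any other path measure satisfying (a) and (c) is admissible as well, and equals $P_{s,\mu}$ by Lemma \ref{U2lm}. This proves (i). Item (ii) is contained in Lemma \ref{Xlm}.

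\subsection{Proving item (iii)}
Write $P=P_{s,\mu}$. Let ${\sf G}$ be the indicator of an event in $\mathfrak{F}_{s,t}$ of positive probability, and put ${\sf G}'=P({\sf G}|\mathfrak{F}_t)$. Then $P({\sf G})=P({\sf G}')$, and the admissible measures $P^{t,{\sf G}}$ and $P^{t,{\sf G}'}$ of subsection \ref{shiftSS} have the same initial law. By Lemma \ref{U2lm}, they are equal. Thus, for $\mathbb{B}\in\mathfrak{F}_{t,\infty}$,
\[
P({\sf G}\mathbf{1}_{\mathbb{B}})=P({\sf G}'\mathbf{1}_{\mathbb{B}})=P\big({\sf G}\,P(\mathbb{B}|\mathfrak{F}_t)\big).
\]
This is the Markov property, and Theorem \ref{1tm} is proved. \hfill$\square$

\end{document}
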